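# A short proof of global controllability of the Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hernández-Santamaría, Majumdar and de Teresa proved that the Cahn–Hilliard equation on $\mathbb T^d$ is approximately controllable in any time by $2d+1$ Fourier modes. They deduced global null controllability for $d\le3$. We give short proofs of these results at full strength. Approximate controllability follows from one energy estimate, applied once, to an explicit path of trigonometric polynomials. The same argument gives approximate tracking in $L^p$ in time for the sharp range $p<3$, which answers a question in their paper.

## 1. Introduction

On $\mathbb T^d=\mathbb R^d/2\pi\mathbb Z^d$ consider

$$
\mathcal N(u):=u_t+\Delta^2u+\Delta u-\Delta(u^3)=\eta,\qquad u(0)=u_0. \tag{1}
$$

Let $E_N$ be the space of real trigonometric polynomials whose frequencies $\xi\in\mathbb Z^d$ satisfy $|\xi_1|+\dots+|\xi_d|\le N$. Thus $E_1=\operatorname{span}\{1,\cos x_i,\sin x_i: 1\le i\le d\}$.

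### Known results

The best previous results are those of Hernández-Santamaría, Majumdar and de Teresa [HMT, Theorems 1.2–1.4].

* **(A)** For every $d$ and every integer $k>d/2$, equation (1) is globally approximately controllable in $H^k$, at any prescribed time, by bounded $E_1$-valued controls.
* **(B)** For $d\le3$, every $u_0\in L^2$ can be driven exactly to zero in any time. On three prescribed consecutive intervals, the control is first zero, then bounded and $E_1$-valued, and then bounded and supported in a given measurable set $\omega$ of positive measure.
* **(C)** For $d\le2$ and some $s=s(d)\in(0,1)$, the same holds for closed sets $\omega$ of positive $(d-s)$-dimensional Hausdorff content, with a control in $L^\infty(0,T;H^{-2})$.

Their proof of (A) follows the short-time version [GHM, N] of the Agrachev–Sarychev method [AS]. I know of no other proof. The later papers [BDP], on power nonlinearities on manifolds, and [HMW], on the Cahn–Hilliard–Navier–Stokes system, use the same scheme.

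### Results

**Theorem 1.** *Let $d\ge1$, let $k>d/2$ be an integer, let $T,\varepsilon>0$, and let $u_0,u_1\in H^k(\mathbb T^d)$.*

*(i) There is $\eta\in C^\infty([0,T];E_1)$ such that the solution of (1) exists on $[0,T]$ and $\|u(T)-u_1\|_{H^k}<\varepsilon$.*

*(ii) Given $1\le p<3$ and $\psi\in L^p(0,T;H^k)$, one can also require $\|u-\psi\|_{L^p(0,T;H^k)}<\varepsilon$. This fails for $p=3$.*

Part (i) is (A). Part (ii) is new. With $p=1$ it gives tracking in the norm $\sup_t\|\int_0^t(u-\psi)\|_{H^k}$, which is posed as an open problem in [HMT, §6.2], following [KNRT].

**Theorem 2.** *Let $d\le3$, $0<T_1<T_2<T$ and $u_0\in L^2(\mathbb T^d)$. Let $\mu$ be a Borel probability measure on $\mathbb T^d$ such that, for some $A>0$ and $s\in[0,1)$,*

$$
\mu(B(x,r))\le Ar^{d-s}\quad\text{for all }x\text{ and all }r>0. \tag{2}
$$

*Then there is a control $\eta$ for which the solution of (1) satisfies $u(T)=0$. It vanishes on $(0,T_1)$, is bounded and $E_1$-valued on $(T_1,T_2)$, and equals $g(t,\cdot)\mu$ on $(T_2,T)$ for a bounded function $g$.*

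Taking $\mu=\mathbf 1_\omega\,dx/|\omega|$ gives (B). By Frostman's lemma [Mat, Theorem 8.8], a closed set of positive $(d-s)$-dimensional Hausdorff content carries a probability measure satisfying (2). Finite measures embed in $H^{-2}$ when $d\le3$. So (C) follows, now for every $s\in(0,1)$ and also for $d=3$.

### What is simpler

The proof of (A) in [HMT] concatenates exact trajectories. It needs a small-time limit for large data, whose $H^k$ estimate rests on the case analysis of their Appendix B. It needs continuous dependence and parabolic regularization to glue trajectories together. A final iteration keeps the solution near the target until time $T$.

We use none of these steps. The distance from an approximate solution $U$ to a true solution is controlled by the norm of $U$ in $L^{8/3}$ in time, whereas the nonlinearity is cubic. Since $8/3<3$, tall thin spikes added to $U$ can produce a force of order one and barely change the stability constant. We can therefore remove all high modes from the control by explicit substitutions on the fixed interval $[0,T]$, and solve the equation only at the end.

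For (B) and (C), [HMT] uses the spectral inequality of [BM], interpolation and observability inequalities, duality, the source term method [LTT], and a multivalued fixed-point iteration. We replace these by an elementary inequality for trigonometric polynomials, proved below, and one iteration.

Apart from textbook facts, the only outside result in the proofs is the classical existence of weak solutions of the uncontrolled equation. It is needed only for the $L^2$ data in Theorem 2.

### Borrowed ideas

Generating directions from the top-degree term goes back to [JK], and reducing the control space step by step to [AS, S]. Lemma 5 is the usual polarization argument, as in [HMT, BDP]. Correcting an approximate solution by spikes and a temporal corrector is a device from convex integration [CL].

Lemma 6 is a Remez inequality of a known type [BB], and the range $s<1$ is known for the heat equation [GLMO]. Lemma 7 is the Lebeau–Robbiano step [LR], applied directly to the nonlinear equation. For related nonlinear iterations see [ACU, X, Mar].

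## 2. Conventions

Lebesgue measure on each torus is normalized to have mass one. Fix an integer $k>d/2$ and write

$$
\langle f,g\rangle=\sum_{|\alpha|\le k}\int\partial^\alpha f\,\partial^\alpha g,\qquad \|f\|^2=\langle f,f\rangle .
$$

The space $H^k$ is an algebra, and $\|\nabla f\|^2=-\langle f,\Delta f\rangle\le\|f\|\,\|\Delta f\|$.

Let $S(t)$ be the Fourier multiplier $e^{-t(|\xi|^4-|\xi|^2)}$. It is a contraction on every Sobolev space. For $0<t\le1$ and $\gamma\ge0$ it maps $H^\sigma$ to $H^{\sigma+\gamma}$ with norm at most $Ct^{-\gamma/4}$. In particular,

$$
\Big\|\int_0^tS(t-\tau)\Delta f(\tau)\,d\tau\Big\|\le Ct^{1/2}\sup_{[0,t]}\|f\|\qquad(t\le1). \tag{3}
$$

For $u_0\in H^k$ and smooth $\eta$, Duhamel's formula, (3) and the contraction principle give a unique local solution of (1), continuous in $H^k$. It continues as long as $\|u(t)\|$ stays bounded. Since $\Delta(u^3)+\eta$ is locally bounded in $H^{k-2}$, the linear theory gives $u\in L^2_tH^{k+2}$ and $u_t\in L^2_tH^{k-2}$ on compact intervals of existence. This justifies the energy identity below.

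A **path** is a smooth map from $[0,T]$ into some $E_N$. If $U$ is a path, so is $\mathcal N(U)$.

## 3. Approximate controllability

**Lemma 3 (stability).** *There is $C_0=C_0(d,k)$ with the following property. For $u_0\in H^k$ and paths $U,\eta$, put*

$$
\Lambda(U)=\exp\Big(C_0\int_0^T\big(1+\|U\|_{C^{k+1}}\big)^{8/3}dt\Big),
$$

$$
\rho(U,\eta)=\Lambda(U)\Big(\|u_0-U(0)\|+\int_0^T\|\mathcal N(U)-\eta\|\,dt\Big).
$$

*If $\rho(U,\eta)<1$, then the solution of (1) exists on $[0,T]$ and $\sup_{[0,T]}\|u-U\|\le\rho(U,\eta)$.*

*Proof.* Put $w=u-U$, $R=\eta-\mathcal N(U)$ and $m(t)=1+\|U(t)\|_{C^{k+1}}$. Then

$$
w_t+\Delta^2w=3\Delta(U^2w)+\Delta(3Uw^2+w^3-w)+R. \tag{4}
$$

Let $D=\partial_i\partial^\alpha$ with $|\alpha|\le k$. The Leibniz rule gives $\|D(U^2w)-U^2Dw\|_{L^2}\le Cm^2\|w\|$. Since $U^2(Dw)^2\ge0$,

$$
\langle\Delta(U^2w),w\rangle=-\sum_{i,\alpha}\int D(U^2w)\,Dw\le Cm^2\|w\|\,\|\nabla w\|\le Cm^2\|w\|^{3/2}\|\Delta w\|^{1/2}.
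$$

As long as $\|w\|\le1$, the algebra property gives

$$
\langle\Delta(3Uw^2+w^3-w),w\rangle=\langle 3Uw^2+w^3-w,\Delta w\rangle\le Cm\|w\|\,\|\Delta w\|.
$$

Pair (4) with $w$. Young's inequality absorbs the powers of $\|\Delta w\|$ into $\langle\Delta^2w,w\rangle=\|\Delta w\|^2$ and leaves

$$
\frac12\frac d{dt}\|w\|^2\le C_0m^{8/3}\|w\|^2+\|R\|\,\|w\|.
$$

By Grönwall's inequality, $\|w\|\le\rho(U,\eta)<1$ as long as $\|w\|\le1$. Hence $\|w\|$ never reaches $1$, and the solution continues up to time $T$. ∎

The next lemma exchanges a force in the direction $\Delta(\varphi^3)$ for a force in the direction $\varphi$.

**Lemma 4 (exchange).** *Let $U$ be a path, $c\in C^\infty[0,T]$, and $\varphi$ a real trigonometric polynomial. There are paths $U_n$, equal to $U$ at $t=0$ and $t=T$, and functions $b_n\in C^\infty[0,T]$ such that*

$$
\mathcal N(U_n)=\mathcal N(U)-c\,\Delta(\varphi^3)+b_n\varphi+R_n, \tag{5}
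$$

*where $R_n\to0$ in $L^1(0,T;H^k)$, and $U_n\to U$ in $L^p(0,T;C^{k+1})$ for every $p\in[1,3)$.*

*Proof.* Constants here may depend on $U,c,\varphi,T$, but not on $n$. Let $t_j=jT/n$, and let $c_j$ be the mean of $c$ on $[t_j,t_{j+1}]$. Fix $\chi\in C_c^\infty(0,T)$ with $\int\chi^3=T$. Using real cube roots, set

$$
a(t)=\sum_{j=0}^{n-1}(nc_j)^{1/3}\chi\big(n^2(t-t_j)\big),\qquad r(t)=\int_0^t(a^3-c).
$$

We have $|a|\le Cn^{1/3}$, and the support of $a$ has measure at most $T/n$. So $a\to0$ in $L^p$ for $p<3$. On each $[t_j,t_{j+1}]$, the functions $a^3$ and $c$ have equal integrals, and their $L^1$ norms are $O(1/n)$. So $r$ vanishes at every $t_j$, and $|r|\le C/n$.

Define

$$
W=U+r\,\Delta(\varphi^3),\qquad U_n=W+a\varphi .
$$

Then $U_n$ has the stated endpoints and convergence. Moreover,

$$
\partial_tU_n=U_t+(a^3-c)\Delta(\varphi^3)+a'\varphi,
$$

$$
U_n^3=W^3+3aW^2\varphi+3a^2W\varphi^2+a^3\varphi^3.
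$$

The two terms containing $a^3$ cancel in $\mathcal N(U_n)$. This gives (5) with $b_n=a'$ and

$$
R_n=(\Delta^2+\Delta)(U_n-U)-\Delta\big(W^3-U^3+3aW^2\varphi+3a^2W\varphi^2\big).
$$

Finally, $\|R_n\|\le C(|r|+|a|+a^2)$, which tends to zero in $L^1(0,T)$. ∎

**Lemma 5.** *For $N\ge1$, $E_{N+1}\subset\operatorname{span}\{1,\ \Delta(\varphi^3):\varphi\in E_N\}$.*

*Proof.* The span of the cubes of elements of $E_N$ contains $1$. It contains their squares, because $(1+\varphi)^3+(1-\varphi)^3=2+6\varphi^2$. Hence it contains their pairwise products, and so it contains $E_{N+1}$ by the addition formulas. Now use $E_{N+1}=\mathbb R+\Delta E_{N+1}$. ∎

**Proof of Theorem 1(i).** Assume $\varepsilon<1$. Choose a trigonometric polynomial $v_1$ with $\|v_1-u_1\|<\varepsilon$, and a path $V$ from $0$ to $v_1$, for instance $V=tv_1/T$. Then choose a trigonometric polynomial $v_0$ with $\Lambda(V)\|u_0-v_0\|<\varepsilon$. Put

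$$
U=V+(1-t/T)^nv_0,\qquad \eta=\mathcal N(U).
$$

As $n\to\infty$ we have $\Lambda(U)\to\Lambda(V)$. So, for a large fixed $n$,

$$
U(T)=v_1,\qquad\rho(U,\eta)<\varepsilon. \tag{6}
$$

We now lower the degree of $\eta$ while keeping (6). Suppose that $\eta$ takes values in $E_{N+1}$, with $N\ge1$. Applying Lemma 5 to a basis of $E_{N+1}$, write

$$
\eta=c_0(t)+\sum_{i=1}^Jc_i(t)\Delta(\varphi_i^3),\qquad\varphi_i\in E_N,\quad c_i\in C^\infty[0,T].
$$

Apply Lemma 4 to $U,c_1,\varphi_1$, and put $\eta_n=\eta-c_1\Delta(\varphi_1^3)+b_n\varphi_1$. Then

$$
\mathcal N(U_n)-\eta_n=\mathcal N(U)-\eta+R_n.
$$

Also $\Lambda(U_n)\to\Lambda(U)$, because $8/3<3$. Hence $(U_n,\eta_n)$ satisfies (6) for large $n$. Fix such a pair, and treat $i=2,\dots,J$ in turn in the same way. The resulting control takes values in $E_N$.

After finitely many rounds we have a pair satisfying (6) with $\eta\in C^\infty([0,T];E_1)$. By Lemma 3 the solution of (1) exists on $[0,T]$, and $\|u(T)-u_1\|<2\varepsilon$. Since $\varepsilon$ is arbitrary, this proves (i). ∎

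**Proof of Theorem 1(ii).** Paths vanishing at both endpoints are dense in $L^p(0,T;H^k)$. So the path $V$ above can be chosen with $\|V-\psi\|_{L^p(0,T;H^k)}<\varepsilon$. For $p<3$, each of the finitely many later modifications is as small as we like in this norm. The final $U$ can therefore be taken to satisfy the same inequality. Lemma 3 then gives $\|u-\psi\|_{L^p(0,T;H^k)}<(1+T^{1/p})\varepsilon$, which suffices.

For $p=3$, take $\psi=\cos2x_1$. Suppose that solutions $u_n$ with $E_1$-valued controls converge to $\psi$ in $L^3(0,T;H^k)$. Then $u_n^3\to\psi^3$ in $L^1$, so $\mathcal N(u_n)\to\mathcal N(\psi)$ as distributions. This is impossible, since the coefficient of $\cos6x_1$ is $0$ in $\mathcal N(u_n)$ and $9$ in $\mathcal N(\psi)$. ∎

## 4. Null controllability

From now on $d\le3$ and $k=2$, so $\|\cdot\|$ is the $H^2$ norm. The measure $\mu$ satisfies (2). Constants depend only on $d,A,s$.

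**Lemma 6.** *For $N\ge1$ and $q\in E_N$, we have $\|q\|_{L^\infty}\le e^{CN}\int|q|\,d\mu$.*

*Proof.* Normalize $\|q\|_{L^\infty}=1$ and put $f=\log|q|\le0$. By Jensen's inequality it suffices to show that $\int|f|\,d\mu\le CN$. Fix $\theta=(1+s)/2\in(s,1)$.

*One linear factor.* For $\zeta\in\mathbb C$ let $\ell_\zeta(x)=\log|e^{ix}-\zeta|$, $x\in\mathbb T$. Uniformly in $\zeta$,

$$
\sup\ell_\zeta\le\log2+\int\ell_\zeta,\qquad\int|\ell_\zeta(x+h)-\ell_\zeta(x)|\,dx\le C|h|^\theta. \tag{7}
$$

The first bound holds because $\int\ell_\zeta=\log\max(1,|\zeta|)$. For the second, $\log(1+y)\le y^\theta/\theta$ gives

$$
|\log a-\log b|\le\theta^{-1}|a-b|^\theta(a^{-\theta}+b^{-\theta})\qquad(a,b>0),
$$

and $\sup_\zeta\int|e^{ix}-\zeta|^{-\theta}dx<\infty$ because $\theta<1$.

*One variable at a time.* Consider a coordinate circle on which $q$ does not vanish identically. Almost every coordinate circle is of this kind. On it $|q|=|P(e^{ix})|$ for a polynomial $P$ of degree at most $2N$. So $f$ is a constant plus at most $2N$ functions $\ell_\zeta$. Applying (7) successively in each variable gives

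$$
0=\sup f\le2dN\log2+\int f,\qquad\|f(\cdot+h)-f\|_{L^1}\le CN|h|^\theta\quad(h\in\mathbb R^d). \tag{8}
$$

*Passing to $\mu$.* Let $f_j(x)$ be the mean of $f$ on $Q_j(x)=x+2^{-j}[-\pi,\pi]^d$. Then $f_0$ is the constant $\int f$, so $|f_0|\le CN$. With $r=2^{-j}$,

$$
|f_{j+1}(x)-f_j(x)|\le Cr^{-2d}\int_{|h|\le Cr}\int_{Q_j(x)}|f(y+h)-f(y)|\,dy\,dh.
$$

By (2), $\mu\{x:y\in Q_j(x)\}\le Cr^{d-s}$ for every $y$. Fubini's theorem and (8) give

$$
\int|f_{j+1}-f_j|\,d\mu\le CN2^{-j(\theta-s)}.
$$

Summing, $\int|f_j|\,d\mu\le CN$ for all $j$. Since $f$ is continuous with values in $[-\infty,0]$, we have $f_j\to f$ everywhere. Fatou's lemma finishes the proof. ∎

**Lemma 7.** *There are $K,N_0\ge1$ with the following property. Let $N\ge N_0$ and $\|v\|\le e^{-4KN}$. Then there is $g$ with $|g|\le1$ such that (1), with $\eta=g\mu$ and $u(0)=v$, has a solution $u\in C([0,2/N];H^2)$ satisfying*

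$$
\sup_t\|u(t)\|\le2e^{-3KN},\qquad\|u(2/N)\|\le e^{-8KN}.
$$

*Proof.* Let $\Pi$ be the Fourier truncation onto $E_N$. Define $G:E_N\to E_N$ by $Gq=\Pi(q\mu)$. By Lemma 6,

$$
\|Gq\|_{L^2}\|q\|_{L^\infty}\ge\int q\,Gq\,dx=\int q^2\,d\mu\ge e^{-2CN}\|q\|_{L^\infty}^2.
$$

So $G$ is invertible and $\|G^{-1}q\|_{L^\infty}\le e^{2CN}\|q\|_{L^2}$. Put

$$
g(t)=-N\,G^{-1}S(t)\Pi v\quad\text{for }t\le1/N,\qquad g(t)=0\quad\text{for }t>1/N.
$$

On $[0,2/N]$ consider the linear solution

$$
y(t)=S(t)v+\int_0^tS(t-\tau)\big(g(\tau)\mu\big)\,d\tau .
$$

Finite measures embed in $H^{-7/4}$, since $7/4>d/2$. The map $S(t):H^{-7/4}\to H^2$ has norm at most $Ct^{-15/16}$, which is integrable. Hence $y$ is continuous in $H^2$ and, for a constant $K\ge1$ independent of $N$ and $v$,

$$
\sup|g|+\sup_t\|y(t)\|\le e^{KN}\|v\|.
$$

This fixes $K$. By hypothesis the right side is at most $Y:=e^{-3KN}$.

The choice of $g$ gives $\Pi y(t)=(1-Nt)S(t)\Pi v$ for $t\le1/N$. Thus $\Pi y(1/N)=0$. The remaining frequencies satisfy $|\xi|^2>N^2/3$, so $|\xi|^4-|\xi|^2\ge N^3$ for large $N$. Therefore

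$$
\|y(2/N)\|\le e^{-N^2}\|y(1/N)\|\le e^{-N^2}.
$$

By (3), for large $N$ the map $u\mapsto y+\int_0^tS(t-\tau)\Delta(u^3)\,d\tau$ is a contraction of the ball of radius $2Y$ in $C([0,2/N];H^2)$. Its fixed point solves (1) and satisfies $\sup_t\|u-y\|\le CY^3$. Hence, for large $N$,

$$
\|u(2/N)\|\le e^{-N^2}+Ce^{-9KN}\le e^{-8KN}.\qquad∎
$$

**Proof of Theorem 2.** As in [HMT], solutions with $L^2$ data are taken in $X=C([0,T];L^2)\cap L^2(0,T;H^2)$. For $d\le3$, $u_0\in L^2$ and $\eta=0$, a solution in $X$ exists [T, Chapter III, Theorem 4.2].

Solutions in $X$ are unique for any given control. Indeed, the difference $z=u-\tilde u$ of two solutions has mean zero, and $u^3,\tilde u^3\in L^2_tL^1\subset L^2_tH^{-2}$. So we may test its equation with $(-\Delta)^{-1}z\in L^2_tH^4$, which gives

$$
\frac12\frac d{dt}\|(-\Delta)^{-1/2}z\|_{L^2}^2=\|z\|_{L^2}^2-\|\nabla z\|_{L^2}^2-\int(u^3-\tilde u^3)z\le0.
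$$

It therefore suffices to construct one controlled solution in $X$. Fix an integer $N\ge N_0$ with $4/N\le T-T_2$.

1. Use no control until a time $t_*\in(T_1,T_2)$ at which $u(t_*)\in H^2$. Almost every time has this property.
2. On $[t_*,T_2]$, use Theorem 1(i) with $k=2$ to obtain $\|u(T_2)\|\le e^{-4KN}$.
3. From time $T_2$, apply Lemma 7 successively with $N,2N,4N,\dots$. The conclusion of each application is the hypothesis of the next.

The applications in step 3 take total time $4/N$. Throughout them $|g|\le1$, and $\|u(t)\|\to0$ as $t\uparrow T_2+4/N$. Extend $u$ and $g$ by zero up to time $T$. This gives a solution in $X$ with $u(T)=0$ and a control of the required form. ∎

## References

[ACU] F. Alabau-Boussouira, P. Cannarsa, C. Urbani, *Exact controllability to eigensolutions for evolution equations of parabolic type via bilinear control*, NoDEA 29 (2022).

[AS] A. Agrachev, A. Sarychev, *Navier–Stokes equations: controllability by means of low modes forcing*, J. Math. Fluid Mech. 7 (2005).

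[BB] A. Brudnyi, Yu. Brudnyi, *Remez type inequalities and Morrey–Campanato spaces on Ahlfors regular sets*, Contemp. Math. 445 (2007).

[BDP] R. Buffe, A. Duca, H. Parada, *Saturation on compact manifolds via Stone–Weierstrass type theorem, and forced nonlinear PDEs*, arXiv:2610.29914.

[BM] N. Burq, I. Moyano, *Propagation of smallness and control for heat equations*, J. Eur. Math. Soc. 25 (2023).

[CL] A. Cheskidov, X. Luo, *Sharp nonuniqueness for the Navier–Stokes equations*, Invent. Math. 229 (2022).

[GHM] N. Glatt-Holtz, D. Herzog, J. Mattingly, *Scaling and saturation in infinite-dimensional control problems with applications to stochastic partial differential equations*, Ann. PDE 4 (2018).

[GLMO] A. W. Green, K. Le Balc'h, J. Martin, M.-A. Orsoni, *On the dimension of observable sets for the heat equation*, arXiv:2407.20954.

[HMT] V. Hernández-Santamaría, S. Majumdar, L. de Teresa, *Global controllability of the Cahn–Hilliard equation*, arXiv:2512.12562.

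[HMW] V. Hernández-Santamaría, S. Majumdar, Y. Wu-Zhang, *Global strong solutions of the three-dimensional Cahn–Hilliard–Navier–Stokes system via finite-dimensional scalar forcing*, arXiv:2610.40898.

[JK] V. Jurdjevic, I. Kupka, *Polynomial control systems*, Math. Ann. 272 (1985).

[KNRT] K. Koike, V. Nersesyan, M. Rissel, M. Tucsnak, *Relaxation enhancement by controlling incompressible fluid flows*, arXiv:2506.22233.

[LR] G. Lebeau, L. Robbiano, *Contrôle exact de l'équation de la chaleur*, Comm. Partial Differential Equations 20 (1995).

[LTT] Y. Liu, T. Takahashi, M. Tucsnak, *Single input controllability of a simplified fluid-structure interaction model*, ESAIM Control Optim. Calc. Var. 19 (2013).

[Mar] F. Marbach, *Time-iteration methods for controllability*, arXiv:2602.19272.

[Mat] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

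[N] V. Nersesyan, *Approximate controllability of nonlinear parabolic PDEs in arbitrary space dimension*, arXiv:1901.04890.

[S] A. Shirikyan, *Approximate controllability of three-dimensional Navier–Stokes equations*, Comm. Math. Phys. 266 (2006).

[T] R. Temam, *Infinite-Dimensional Dynamical Systems in Mechanics and Physics*, Springer, 1988.

[X] S. Xiang, *Small-time local stabilization of the two-dimensional incompressible Navier–Stokes equations*, Ann. Inst. H. Poincaré C 40 (2023).
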